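\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand\enc[1]{\textup{\textsf{#1}}}
\newcommand\menc[2]{$\widetilde{\mathsf{#1}}$\enc{#2}}
\newcommand\tr[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand\M{\mathcal{M}}
\newcommand\N{\mathcal{N}}
\newcommand\Tag{\mathsf{tag}}
\newcommand\Guard{\mathsf{guard}}
\newcommand\Is{\mathrm{Is}}
\newcommand\Inf{\mathrm{Inf}}
\newcommand\id{\mathrm{id}}
\newcommand\Part[1]{\par\medskip\noindent\textsc{#1}:\enskip}
\newcommand\Step[1]{\par\smallskip\noindent\emph{#1.}\enskip}

\title{Encoding Types by Retraction}
\author{Claude}
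\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchette, B\"ohme, Popescu, and Smallbone proved that their lightweight and
featherweight encodings of polymorphic into untyped first-order logic are sound
and complete. Their argument goes through a theory of monotonicity, the
monomorphic versions of the encodings, and a comparison of two orders of encoding
and monomorphising. We give a direct proof. The domains of a typed model are
placed inside one set, and every symbol retracts its arguments onto the domains
it expects. One construction for soundness and one for completeness suffice for
all twelve of their tag and guard encodings. The only external result used is the
classical downward L\"owenheim--Skolem theorem.
\end{abstract}

\section{Introduction}

A polymorphic problem can be given to an untyped prover only after its types have
been encoded, typically by functions (tags) or predicates (guards). Building on
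work by Claessen, Lilliestr\"om, and Smallbone~\cite{CLS}, Blanchette, B\"ohme,
Popescu, and Smallbone~\cite{BBPS} showed that most tags and guards can be left
out. Their main theorem states that the four monotonicity-based encodings of
rank-1 polymorphism, \enc{t?}, \enc{t??}, \enc{g?}, and \enc{g??}, are correct: a
problem and its encoding are equisatisfiable.

Their proof has many stages. For monomorphic problems, they show that a syntactic
calculus detects types whose domains can be enlarged, combine the enlargements by
compactness, and prove that each encoding produces such a monotonic problem. For
polymorphic problems, they show that complete monomorphisation preserves
satisfiability and monotonicity, and that it nearly commutes with each encoding.
The final erasure of types needs a polymorphic L\"owenheim--Skolem theorem, which
they derive from the correctness of another encoding, \enc{g@}.

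In this article, the untyped model is written down in one step. A small example
shows the whole mechanism.

\begin{exa}[Bits and Numbers]\label{ex:bits}
The sentences
\begin{align*}
&\forall B:\mathit{bit}.\;\; B\approx\mathsf{off}\lor B\approx\mathsf{on}\\
&\forall B:\mathit{bit}.\;\; \mathsf{flip}(B)\not\approx B\\
&\forall N:\mathit{nat}.\;\; \mathsf{suc}(N)\not\approx\mathsf{zero}
   \land \mathsf{pred}(\mathsf{suc}(N))\approx N
\end{align*}
have a model with domains $\{0,1\}$ and $\mathbb N$, but they become
contradictory if the types are erased. Given that \textit{nat} is infinite, the
encoding \enc{t??} puts tags in the first sentence only,
\[
\forall B.\;\; \Tag(\mathit{bit},B)\approx\mathsf{off}\lor
               \Tag(\mathit{bit},B)\approx\mathsf{on},
\]
and adds axioms saying that the tag fixes $\mathsf{off}$, $\mathsf{on}$, and the
values of $\mathsf{flip}$. To obtain an untyped model, take the domain
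$\mathbb N$ and the retraction $r(u)=u\bmod 2$ onto the bits. Interpret the tag
by $r$ and $\mathsf{flip}(u)$ by $1-r(u)$. The first sentence holds because it
speaks only about $r(u)$. The second holds because $\mathsf{flip}(u)$ and $u$
have different images under $r$. The third holds because the numbers fill the
whole domain.
\end{exa}

These three reasons suffice in general. When every symbol retracts its arguments,
an ill-typed value can do harm only as one side of a positive equation. A
variable in that position is tagged or guarded unless its type is infinite, and
an infinite type can be given the entire domain.

The argument also covers the other sound encodings of \cite{BBPS}, because the
twelve encodings are four schemes with different parameters
(Figure~\ref{fig:encodings}). After fixing the logics
(Section~\ref{sec:logics}), we restate the encodings in this form
(Section~\ref{sec:encodings}) and prove them correct
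(Section~\ref{sec:correctness}). The origins of the ideas are discussed last
(Section~\ref{sec:related}).

\begin{figure}[t]
\centering
\begin{tabular}{lcccc}
& & & \multicolumn{2}{c}{Monotonicity-based}\\
& Traditional & Cover-based & Polymorphic & Monomorphic\\
\midrule
Full tags        & \enc{t} &          & \enc{t?}  & \menc{t}{?}\\
Selective tags   &         & \enc{t@} & \enc{t??} & \menc{t}{??}\\
Full guards      & \enc{g} &          & \enc{g?}  & \menc{g}{?}\\
Selective guards &         & \enc{g@} & \enc{g??} & \menc{g}{??}\\
\midrule
Defined in \cite{BBPS} & \S3.3, \S3.4 & \S4.1, \S4.2 & \S6.5, \S6.6 & \S5.4, \S5.5
\end{tabular}
\caption{Twelve encodings, four schemes}
\label{fig:encodings}
\end{figure}

\begin{conv}
A bar, as in $\bar u$, marks a tuple with components $u_1,u_2,\dots$. Finite sets
count as countable.
\end{conv}

\section{Background: Logics}\label{sec:logics}

The target is untyped first-order logic with equality. The source is the rank-1
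polymorphic logic of \cite[\S2.1]{BBPS}.

\begin{defi}[Syntax]
A \emph{signature} has countably many type constructors, at least one of them
nullary, and countably many function and predicate symbols, declared as
\[
f:\forall\bar\alpha.\;\sigma_1\times\dots\times\sigma_n\to\sigma
\qquad\text{and}\qquad
p:\forall\bar\alpha.\;\sigma_1\times\dots\times\sigma_n\to o .
\]
The types in a declaration are built from the constructors and the type variables
$\bar\alpha$. A symbol $s$ is applied to type arguments, which instantiate
$\bar\alpha$, and to term arguments: $s\langle\bar\tau\rangle(\bar t\,)$. A
\emph{sentence} is a closed well-typed formula $\forall\bar\alpha.\;\varphi$,
where $\varphi$ is built from predicate literals, equations $t_1\approx t_2$, and
disequations $t_1\not\approx t_2$ by $\land$, $\lor$, $\forall X:\sigma$, and
$\exists X:\sigma$. No variable is bound twice in a sentence, so each of its term
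variables is either \emph{universal} or \emph{existential}. A \emph{problem}
$\Phi$ is a finite or infinite set of sentences. The \emph{types of $\Phi$} are
the types of its terms, including all its quantified variables. In the
\emph{monomorphic} case, all constructors are nullary and there are no type
variables.
\end{defi}

An \emph{instance} of a type $\sigma$ is a type $\sigma\rho$, where $\rho$
substitutes types for type variables. A type without variables is \emph{ground}.
A \emph{ground instance} of a symbol is the symbol together with ground type
arguments; its argument and result types are then ground.

\begin{defi}[Semantics]\label{def:semantics}
A \emph{structure} $\M$ assigns a nonempty set $D_\tau$ to each ground type
$\tau$, and a function or predicate on the appropriate sets to each ground
instance of a symbol. The sets may overlap. The structure is a \emph{model} of
$\Phi$ if it satisfies the many-sorted sentence $\varphi\rho$ for every
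$\forall\bar\alpha.\;\varphi$ in $\Phi$ and every ground substitution $\rho$.
\end{defi}

\begin{rem}
In \cite{BBPS}, type variables range over a collection of domains on which the
constructors act. A model of that kind gives one of ours if we keep just the
denotations of the ground types and ground instances, since type quantifiers are
universal and outermost. Conversely, given one of our models, make the $D_\tau$
disjoint, take them as the collection, and let a constructor $k$ send
$(D_{\tau_1},\dots,D_{\tau_m})$ to $D_{k(\bar\tau)}$. Valuations of type
variables are then the same as ground substitutions. Neither conversion changes
the cardinality of a ground type. Hence the two semantics agree on which problems
are satisfiable and on which ground types must be infinite.
\end{rem}

We use the downward L\"owenheim--Skolem theorem in its textbook form
\cite[\S4.3]{Enderton}: a satisfiable set of many-sorted sentences, over
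countably many sorts and symbols, has a model in which every domain is countable.
It applies directly to Definition~\ref{def:semantics}.

\section{Type Encodings}\label{sec:encodings}

All the encodings in this section are from \cite{BBPS}; only the presentation is
ours. Fix a problem $\Phi$ and an encoding from Figure~\ref{fig:encodings}. For
an encoding in the last column, $\Phi$ and its signature must be monomorphic.

\subsection{Safe Types and Covers}

Let $\Inf(\Phi)$ be any set of types whose ground instances are infinite in every
model of $\Phi$.

\begin{defi}[Safe Type]
A universal variable is \emph{naked} if it is one side of an equation
$t_1\approx t_2$. For the monotonicity-based encodings, a type is \emph{safe} if
every instance that it shares with the type of a naked variable of $\Phi$ is an
instance of a member of $\Inf(\Phi)$. For the other encodings, no type is safe.
\end{defi}

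For the monotonicity-based encodings, safety of $\sigma$ is the judgement
$\sigma\rhd\Phi$ of \cite[\S5.2, \S6.3]{BBPS}.

\begin{defi}[Kept Type Arguments and Cover]
For each symbol $s$, declared with type variables $\bar\alpha$ and argument types
$\sigma_1,\dots,\sigma_n$, the encoding \emph{keeps} some type arguments and has
a \emph{cover} $C_s\subseteq\{1,\dots,n\}$.
\begin{itemize}
\item The monotonicity-based encodings keep all type arguments, and
  $C_s=\emptyset$.
\item The encodings \enc{t@}, \enc{g@}, and \enc{g} keep the $\alpha_i$ that
  occur in no $\sigma_j$. The cover is any set such that each remaining
  $\alpha_i$ occurs in some $\sigma_j$ with $j\in C_s$. For \enc{g}, it is
  $\{1,\dots,n\}$.
\item The encoding \enc{t} keeps the $\alpha_i$ that occur neither in a
  $\sigma_j$ nor in the result type, and $C_s=\{1,\dots,n\}$.
\end{itemize}
An occurrence of a term is \emph{critical} if it is one side of an equation
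$t_1\approx t_2$ or the $j$th argument of a symbol $s$ with $j\in C_s$.
\end{defi}

With empty covers, the universal variables that have a critical occurrence are
the naked ones. For \enc{t@} and \enc{g@}, they are the ``undercover'' variables
of \cite[\S4]{BBPS}. Note that an encoding with a nonempty cover has no safe
types.

\subsection{Type Tags and Type Guards}

Types are regarded as untyped terms, with the constructors as fresh function
symbols and the type variables as fresh term variables. The tag encodings have a
further binary function symbol $\Tag$, and the guard encodings a binary predicate
symbol $\Guard$. The \emph{test} $\Is_\sigma(t)$ stands for
$\Tag(\sigma,t)\approx t$ in the former and for $\Guard(\sigma,t)$ in the latter.
The monomorphic encodings spell $\Tag(\sigma,t)$ and $\Guard(\sigma,t)$ as
$\Tag_\sigma(t)$ and $\Guard_\sigma(t)$, with one unary symbol per type.

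\begin{defi}[Translation]\label{def:translation}
The \emph{translation} $\tr{\cdot}$ turns the kept type arguments into leading
term arguments, drops the other type arguments and the types of variables, and
reads $\forall\alpha$ as an ordinary quantifier. In addition, it \emph{tags} some
occurrences of terms of type $\sigma$ by wrapping them in $\Tag(\sigma,\cdot)$,
and it \emph{relativises} some quantifiers over $\sigma$, producing
$\forall X.\;\Is_\sigma(X)\to\cdots$ or $\exists X.\;\Is_\sigma(X)\land\cdots$.
If $\sigma$ is safe, it does neither. If $\sigma$ is unsafe, it follows the
scheme of the encoding:
\begin{center}
\begin{tabular}{lll}
& Tagged occurrences & Relativised quantifiers\\
\midrule
Full tags        & all & none\\
Selective tags   & critical ones of universal variables & all $\exists$\\
Full guards      & none & all\\
Selective guards & none & all $\exists$, and $\forall X$ if $X$ has\\
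                 &      & a critical occurrence
\end{tabular}
\end{center}
\end{defi}

\subsection{Typing Axioms}

The axioms depend on two sets of types, $V$ and $I$.
\begin{itemize}
\item For the polymorphic monotonicity-based encodings, $V$ is any set of safe
  types such that every safe ground instance of an unsafe type of $\Phi$ is an
  instance of a member of $V$. The set $I$ consists of the unsafe types of $\Phi$
  that are not instances of a declared result type.
\item For the monomorphic encodings, $V=\emptyset$, and $I$ consists of the
  unsafe types of the signature that are not result types.
\item For the traditional and cover-based encodings, $V=\emptyset$ and
  $I=\{\alpha\}$.
\end{itemize}

\begin{defi}[Encoded Problem]
The problem $\tr{\Phi}$ consists of the translated sentences of $\Phi$ and the
universal closures of the following formulae, except that (A2) and (A3) are
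omitted for full tags:
\begin{itemize}
\item[(A1)] $\Is_\sigma(X)$, for $\sigma\in V$.
\item[(A2)] For each
  $f:\forall\bar\alpha.\;\sigma_1\times\dots\times\sigma_n\to\sigma$ with
  $\sigma$ unsafe and kept type arguments $\bar\beta$,
  \[
  \textstyle\bigl(\bigwedge_{j\in C_f}\Is_{\sigma_j}(X_j)\bigr)\to
     \Is_\sigma(f(\bar\beta,\bar X))\ \text{ for guards},\qquad
  \Is_\sigma(f(\bar\beta,\bar t\,))\ \text{ for tags},
  \]
  where $t_j$ is $\Tag(\sigma_j,X_j)$ if $j\in C_f$ and $X_j$ otherwise.
\item[(A3)] $\exists X.\;\Is_\sigma(X)$, for $\sigma\in I$.
\end{itemize}
\end{defi}

\begin{exa}
Add $\forall\alpha.\;\forall X:\alpha.\;\mathsf{copy}\langle\alpha\rangle(X)\approx X$
to Example~\ref{ex:bits}, with $\Inf(\Phi)=\{\mathit{nat}\}$. The type $\alpha$
is unsafe, so \enc{t??} produces
$\forall\alpha,X.\;\mathsf{copy}(\alpha,X)\approx\Tag(\alpha,X)$. Its instance
\textit{nat} is safe and carries no tags elsewhere. The axiom
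$\Tag(\mathit{nat},X)\approx X$, obtained from $V=\{\mathit{nat}\}$, reconciles
the two.
\end{exa}

\begin{rem}
Every set $V_\Phi$ allowed in \cite[\S6.4]{BBPS} is a possible $V$. By
construction, it consists of safe types, and its instances include every instance
of an unsafe type of $\Phi$ that either is an instance of a member of
$\Inf(\Phi)$ or shares no instance with the type of a naked variable. A safe
ground type meets one of these two conditions, because it is its own only
instance.\footnote{We take the set $\mathit{Type}_\Phi$ of \cite{BBPS} to include
the types of vacuously quantified variables. This reading is necessary. Otherwise
$V=\emptyset$ would be allowed for the unsatisfiable problem
$\{\forall\alpha.\,\forall X:\alpha.\;\mathsf p\langle\alpha\rangle,\
\lnot\mathsf p\langle a\rangle,\ \forall Y:b.\;Y\approx\mathsf c\}$, and its
\enc{g?} encoding would be satisfiable.}
\end{rem}

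\begin{lem}[Safe Types]\label{lem:safe}\hfill
\begin{enumerate}
\item[\upshape(a)] Instances of safe types are safe.
\item[\upshape(b)] If a universal variable of type $\sigma$ has a critical
  occurrence in $\Phi$, every safe ground instance of $\sigma$ is infinite in
  every model of $\Phi$.
\item[\upshape(c)] Every safe ground instance of an unsafe type of $\Phi$ is an
  instance of a member of $V$.
\item[\upshape(d)] Every unsafe ground type is an instance of a member of $I$ or
  of the declared result type of some $f$ with $C_f=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
For the traditional and cover-based encodings, no type is safe and
$I=\{\alpha\}$, so there is nothing to prove. Consider the others. Part (a) holds
because an instance of an instance is an instance. In (b), the variable is naked,
and the safe ground type shares an instance with $\sigma$, namely itself; so it
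is an instance of a member of $\Inf(\Phi)$. In the monomorphic case, (c) is
vacuous and (d) is the definition of $I$. In the polymorphic case, (c) is the
condition on $V$. For (d), an unsafe ground type shares an instance with the type
$\sigma$ of some naked variable, and hence is an instance of $\sigma$. This
$\sigma$ is a type of $\Phi$ and is unsafe by (a), so it belongs to $I$ or is an
instance of a declared result type.
\end{proof}

\section{Correctness of the Encodings}\label{sec:correctness}

\begin{thm}[Correctness]\label{thm:main}
For \enc{t?}, \enc{t??}, \enc{g?}, \enc{g??}, and each of the other eight
encodings of Figure~\ref{fig:encodings}, a problem $\Phi$ is satisfiable if and
only if $\tr{\Phi}$ is satisfiable.
\end{thm}

\begin{proof}
We show that the encodings are sound (``only if'') and complete (``if''). The
soundness of \enc{t} needs a small change, which is given at the end.

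\Part{Sound}
Let $\M$ be a model of $\Phi$, with countable domains by L\"owenheim--Skolem.
Rename the elements of each domain so that all $D_\tau$ are subsets of
$U=\mathbb N$ and
\begin{itemize}
\item for the monotonicity-based encodings, every infinite $D_\tau$ equals $U$;
\item for the other encodings, the $D_\tau$ are pairwise disjoint.
\end{itemize}
Choose maps $r_\tau:U\to D_\tau$ that fix $D_\tau$ pointwise, and put
\[
q_\tau=\begin{cases}\id_U&\text{if $\tau$ is safe,}\\
                    r_\tau&\text{otherwise.}\end{cases}
\]
In both cases, $q_\tau$ fixes $D_\tau$ pointwise and $r_\tau\circ q_\tau=r_\tau$.
Choose also a surjection $a\mapsto\hat a$ from $U$ onto the ground types. We say
that $a$ \emph{names} $\hat a$.

\Step{The structure}
We define an untyped structure $\N$ on $U$. For a constructor $k$, let
$k^\N(a_1,\dots,a_m)$ be any name of $k(\hat a_1,\dots,\hat a_m)$. Let
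\[
\Tag^\N(a,u)=q_{\hat a}(u),\qquad
\Guard^\N(a,u)\iff q_{\hat a}(u)=u,
\]
and interpret the unary symbols $\Tag_\tau$ and $\Guard_\tau$ likewise by
$q_\tau$. Say that a ground instance $s'$ of a symbol $s$, with argument types
$\tau_1,\dots,\tau_n$, \emph{fits} a tuple $(\bar a,\bar u)$ if $\bar a$ names
its kept type arguments and $u_j\in D_{\tau_j}$ for all $j\in C_s$. At most one
instance fits. This is clear when all type arguments are kept. Otherwise the
domains are disjoint, so $\bar u$ determines the $\tau_j$ with $j\in C_s$, and
these determine the dropped type arguments. Put
\begin{equation}\label{eq:def}
s^\N(\bar a,\bar u)=s'^{\,\M}\bigl(r_{\tau_1}(u_1),\dots,r_{\tau_n}(u_n)\bigr)
\qquad\text{if $s'$ fits $(\bar a,\bar u)$,}
\end{equation}
and choose the value arbitrarily if no instance fits.

To check the sentences of $\tr\Phi$, give the type variables arbitrary values in
$U$, and let $\rho$ map each type variable to the ground type named by its value.
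The value of the term $\sigma$ then names $\sigma\rho$. Abbreviate
$D_{\sigma\rho}$, $r_{\sigma\rho}$, $q_{\sigma\rho}$ to $D_\sigma$, $r_\sigma$,
$q_\sigma$. Thus $\Tag(\sigma,\cdot)$ denotes $q_\sigma$, and $\Is_\sigma$ holds
exactly at the fixed points of $q_\sigma$, which include all of $D_\sigma$. If
$\sigma$ is safe, then $q_\sigma=\id_U$ by Lemma~\ref{lem:safe}(a).

\Step{Axioms}
Axiom (A1) holds because the members of $V$ are safe, and (A3) because
$D_\sigma\neq\emptyset$. In (A2), for each $j\in C_f$ the premise or the tag puts
the $j$th argument in the image of $q_{\sigma_j}$. This image is $D_{\sigma_j}$,
since no type is safe when a cover is nonempty. So
$f\langle\bar\alpha\rho\rangle$ fits, and by \eqref{eq:def} the result lies in
$D_\sigma$.

\Step{Terms}
Fix a sentence $\forall\bar\alpha.\;\varphi$ of $\Phi$. Call an assignment $\xi$
of elements of $U$ to its term variables \emph{good} if, for each variable
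$X:\sigma$,
\[
\xi(X)\in D_\sigma\ \text{ if $X$ is existential},\qquad
q_\sigma(\xi(X))=\xi(X)\ \text{ if its quantifier is relativised}.
\]
Let $r\xi$ be the typed assignment that sends $X:\sigma$ to $r_\sigma(\xi(X))$.
For an occurrence of a term $t:\sigma$ in $\varphi$, write $t^\N$ for the value
of its translation under $\xi$, and $t^\M$ for the value of $t\rho$ under $r\xi$.
We show by induction on $t$ that, for good $\xi$,
\begin{equation}\label{eq:terms}
r_\sigma(t^\N)=t^\M,\qquad\text{and}\qquad
t^\N=t^\M\ \text{ if the occurrence is critical.}
\end{equation}

Let $t$ be a variable and $u=\xi(t)$. Then $t^\N$ is $u$ or $q_\sigma(u)$, and
$t^\M=r_\sigma(u)$, which gives the first equation. If the variable is
existential, these three elements coincide. Suppose it is universal and the
occurrence is critical. By Definition~\ref{def:translation}, the occurrence is
tagged, or the quantifier is relativised, or $\sigma$ is safe. In each case
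$t^\N=q_\sigma(u)$. Moreover $q_\sigma=r_\sigma$. This is the definition if
$\sigma\rho$ is unsafe. If $\sigma\rho$ is safe, the encoding is
monotonicity-based and $D_\sigma$ is infinite by Lemma~\ref{lem:safe}(b), so
$D_\sigma=U$ and both maps are the identity.

Let $t$ be $f\langle\bar\sigma\rangle(\bar t\,)$. By the second equation for the
arguments in the cover, $f\langle\bar\sigma\rho\rangle$ fits. By the first
equation for all arguments and \eqref{eq:def}, the translation of $t$ without its
outer tag has the value $t^\M$. This value lies in $D_\sigma$, so neither a tag
nor $r_\sigma$ changes it.

\Step{Formulae}
We show by induction on the subformulae $\psi$ of $\varphi$ that, for good $\xi$,
\[
\M,r\xi\models\psi\rho\quad\text{implies}\quad\N,\xi\models\tr\psi .
\]
A predicate literal has the same truth value on both sides, by the argument just
given for $f$. Both sides of an equation are critical, so \eqref{eq:terms}
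applies. For a disequation, \eqref{eq:terms} shows that the two values in $\N$
have different images under $r_\sigma$, so they differ. The cases $\land$ and
$\lor$ are immediate. For $\exists X:\sigma$, use the witness $d\in D_\sigma$
from $\M$: it passes the test, $\xi[X\mapsto d]$ is good, and $r_\sigma(d)=d$.
For $\forall X:\sigma$, take any $u\in U$, assumed to pass the test if the
quantifier is relativised. Then $\xi[X\mapsto u]$ is good, and the body holds in
$\M$ at $r_\sigma(u)$, so the induction hypothesis applies.

Good assignments exist, since any well-typed one is good. Hence $\N$ is a model
of $\tr\Phi$.

\Part{Complete}
Let $\N$ be a model of $\tr\Phi$ with domain $U$. A ground type $\tau$ is a
closed term and so has a value in $\N$. Let $P_\tau\subseteq U$ be the set
defined by $\Is_\tau$ and, for tag encodings, let $T_\tau:U\to U$ be the function
defined by $\Tag(\tau,\cdot)$.

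\Step{The structure}
Define the domains $D_\tau\subseteq U$ and maps $h_\tau:U\to U$ by the following
table:
\begin{center}
\begin{tabular}{llcc}
& & $D_\tau$ & $h_\tau$\\
\midrule
(i)   & $\tau$ safe                  & $U$         & $\id_U$\\
(ii)  & $\tau$ unsafe, full tags     & $T_\tau(U)$ & $T_\tau$\\
(iii) & $\tau$ unsafe, other schemes & $P_\tau$    & $\id_U$
\end{tabular}
\end{center}
For ground instances $f'$ of $f$, with result type $\tau$, and $p'$ of $p$, put
\[
f'^{\,\M}(\bar d\,)=h_\tau\bigl(f^\N(\bar a,\bar d\,)\bigr),\qquad
p'^{\,\M}(\bar d\,)=p^\N(\bar a,\bar d\,),
\]
where $\bar a$ lists the values in $\N$ of the kept type arguments.

We must check that $f'^{\,\M}$ takes its values in $D_\tau$ and that each
$D_\tau$ is nonempty. Both are clear in rows (i) and (ii). In row (iii), let
$\tau_1,\dots,\tau_n$ be the argument types of $f'$. The declared result type of
$f$ is unsafe by Lemma~\ref{lem:safe}(a), so (A2) is present for $f$. In either
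of its forms, it gives $f^\N(\bar a,\bar u)\in P_\tau$ provided that
$u_j\in P_{\tau_j}$ for all $j\in C_f$. Well-typed arguments meet this proviso,
because all types fall under row (iii) if $C_f\neq\emptyset$. If
$C_f=\emptyset$, every $\bar u\in U^n$ meets it, so $P_\tau\neq\emptyset$. By
Lemma~\ref{lem:safe}(d), every other type in row (iii) is inhabited thanks to
(A3).

Fix a sentence $\forall\bar\alpha.\;\varphi$ of $\Phi$ and a ground substitution
$\rho$. Give each type variable $\alpha$ the value of $\alpha\rho$ in $\N$, and
again abbreviate a subscript $\sigma\rho$ to $\sigma$. \emph{For a type $\sigma$
of $\Phi$, the table remains valid if the row is selected by the safety of
$\sigma$ instead of $\sigma\rho$.} Indeed, by Lemma~\ref{lem:safe}(a) the two can
differ only when $\sigma$ is unsafe and $\sigma\rho$ is safe. Then
Lemma~\ref{lem:safe}(c) and (A1) give $P_\sigma=U$, which for tags means
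$T_\sigma=\id_U$, so the two rows agree. From now on, rows are selected by
$\sigma$.

\Step{Terms}
For an assignment $\xi$ into $U$, let $h\xi$ send $X:\sigma$ to
$h_\sigma(\xi(X))$. Call $\xi$ \emph{admissible} if this element lies in
$D_\sigma$ for each variable $X:\sigma$ of $\varphi$. Write $t^\N$ as before, and
$t^\M$ for the value of $t\rho$ under $h\xi$. We show by induction on $t:\sigma$
that $t^\N=t^\M$ for admissible $\xi$. Let $v$ be the value of the translation of
$t$ without its outer tag. Then $t^\M=h_\sigma(v)$, by the definition of $h\xi$
if $t$ is a variable, and by the induction hypothesis and the definition of $\M$
otherwise. In row (i), there is no tag and $h_\sigma=\id_U$. In row (ii), there
is a tag, and it denotes $h_\sigma$. In row (iii), $v=t^\M\in D_\sigma=P_\sigma$,
so a tag, if present, fixes $v$.

\Step{Formulae}
We show by induction on the subformulae $\psi$ of $\varphi$ that, for admissible
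$\xi$,
\[
\N,\xi\models\tr\psi\quad\text{implies}\quad\M,h\xi\models\psi\rho .
\]
For literals this follows from $t^\N=t^\M$, and the cases $\land$ and $\lor$ are
immediate. A relativised quantifier occurs only in row (iii), where
$h_\sigma=\id_U$ and it ranges over $P_\sigma=D_\sigma$ on both sides. For an
unrelativised $\forall$, each $d\in D_\sigma$ is $h_\sigma(u)$ for some $u\in U$,
and we apply the induction hypothesis to $\xi[X\mapsto u]$. An unrelativised
$\exists$ occurs only in rows (i) and (ii), where $h_\sigma(U)=D_\sigma$. So a
witness $u$ in $\N$ keeps the assignment admissible, and $h_\sigma(u)$ is a
witness in $\M$.

Admissible assignments exist, since $\emptyset\neq D_\sigma\subseteq h_\sigma(U)$.
Hence $\M$ is a model of $\Phi$.

\Part{Sound for \enc{t}}
Here several ground instances of a function symbol may fit the same tuple. They
have distinct result types, because each dropped type argument occurs in an
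argument type or in the result type. For predicate symbols, at most one instance
fits, as before. Repeat the construction of $\N$ with disjoint domains
$D_\tau\subseteq\mathbb N$, but on the set $U=\mathbb N\uplus\prod_\tau D_\tau$
and with $r_\tau(w)=w(\tau)$ for $w$ in the product. Let $f^\N(\bar a,\bar u)$ be
any $w$ in the product such that, for each fitting instance with result type
$\tau$, the component $w(\tau)$ is the right-hand side of \eqref{eq:def}.

There are no axioms, and the only step affected is the case of an application in
\eqref{eq:terms}. Without its outer tag, the translation of $t:\sigma$ now has a
value $w$ with $r_\sigma(w)=t^\M$. The tag is always present and denotes
$r_\sigma$, so $t^\N=t^\M$ still holds.
\end{proof}

\section{Related Work}\label{sec:related}

Theorem~\ref{thm:main} collects the correctness theorems of Blanchette, B\"ohme,
Popescu, and Smallbone~\cite{BBPS}, whose article extends a conference
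paper~\cite{TACAS}. Blanchette and Popescu~\cite{BP} verified the monomorphic
part in Isabelle/HOL for clausal problems, also by first making the problem
monotonic and then erasing its types. The traditional encodings are older; see
Enderton \cite[\S4.3]{Enderton} and Meng and Paulson~\cite{MP}.

Our proof reuses several ideas from these works. Naked variables and the
encodings \menc{t}{?} and \menc{g}{?} come from Claessen, Lilliestr\"om, and
Smallbone~\cite{CLS}. So does the observation that new elements can imitate an
old one when no variable is naked, which is a retraction argument for a single
type. Bouillaguet et al.~\cite{Jahob} identified domains of equal cardinality to
justify erasure. The closest precursor of \eqref{eq:def} is the model for the
cover-based encodings in \cite[\S4]{BBPS}, which recovers type arguments from
disjoint domains and replaces ill-typed arguments by default values. The product
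$\prod_\tau D_\tau$ used for \enc{t} is the set of ``polymorphic values'' of
\cite[\S4.2]{BBPS}. The domains in our completeness proof (extensions of guards,
fixed points of tags, and images of tags) also appear in \cite{BBPS}, in separate
proofs. More generally, the view of types as retracts of one domain goes back to
Scott~\cite{Scott}, and Goguen and Meseguer~\cite{GM} use retracts to give
meaning to ill-sorted terms.

What we add is that the retraction model, with overlapping domains and empty
covers, satisfies the polymorphic monotonicity-based encodings as they stand.
This removes the need for semantic monotonicity, compactness, and intermediate
typed problems. The comparison of two orders of encoding and monomorphising
\cite[\S6.4]{BBPS} is replaced by the observation that two rows of a table agree.
The auxiliary results of \cite{BBPS} about monotonicity are neither used nor
reproved here.

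Recently, Oddsson~\cite{Oddsson} gave constructive correctness proofs for the
many-sorted translation that guards every quantifier, and for erasure in the
absence of equality. Those proofs transform derivations, which our
model-theoretic argument does not do.

\section{Conclusion}

The twelve tag and guard encodings of \cite{BBPS} share one correctness proof.
For soundness, the typed domains become retracts of the untyped domain. They
overlap when type arguments are kept and are disjoint when type arguments must be
inferred. For completeness, the tags and guards select the typed domains inside
the untyped one. Each direction is verified by one induction on terms and one on
formulae. The proof has not been mechanised. Because it handles polymorphism
directly, it may offer a short route to extending the formalisation \cite{BP}
beyond the monomorphic case.

\end{document}
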